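\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}_{h}g}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{On Belopol'skaya-Daletskii path integrals of every order:\\ exact errors, optimality and exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We correct the Belopol'skaya-Daletskii step of a diffusion on a Riemann manifold by the gradient of a polynomial of degree $n$ in the Wiener increment. The resulting chain is equivariant and uses one Gaussian vector and one geodesic per step. We prove that its law on the whole time lattice of mesh $\ve$ converges in total variation at rate $\ve^{n/2}$. We compute the leading constant and prove a matching lower bound. For analytic metric and drift, taking $n$ proportional to $1/\ve$ makes the error exponentially small.
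\end{abstract}

\section{Introduction}

A path integral for a diffusion with multiplicative noise is defined by its finite-dimensional approximations. Which approximations respect the Riemann geometry induced by the diffusion tensor is a long-standing question in statistical physics \cite{Gra,PCLW}. Andersson and Driver \cite{AD} and B\"ar and Pf\"affle \cite{BP} proved on compact manifolds that integrals over geodesic polygons converge, once the action contains a suitable multiple of the scalar curvature $R$. Muratore-Ginanneschi \cite{MG} recently gave a heuristic derivation of their formula, with a drift $h$ and the counterterm $R/6$, from the Belopol'skaya-Daletskii step \cite{BD}
\begin{equation}\label{BDstep}
y_{i}=\exp_{y_{i-1}}\big(w_i+\ve\,h(y_{i-1})\big).
\end{equation}
Here $w_i$ is a centered Gaussian tangent vector of covariance $\ve$. The appeal of (\ref{BDstep}) is that one formula is equivariant, defines a normalized path measure, and says how to sample it. It is natural to ask how accurate a formula with these three properties can be.

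The step (\ref{BDstep}) has weak order one \cite{BLST} and strong order $1/2$ \cite{ZS}. Total variation bounds of order $\sqrt\ve$ appear in the comparison of lattice measures in \cite{AD} and in the analysis of generative models in \cite{XZNQC}. Higher orders are known in other senses. Ludewig \cite{Lud} approximates the heat kernel to any fixed order by convolutions of truncated parametrices, which are not normalized and come with no sampling rule. Bronasco, Busnot Laurent and Huguet \cite{BBH} develop a weak order theory for compositions of flows of a frame and construct intrinsic methods of order two; see also \cite{BM}. In $\mathbb R^d$, Rey \cite{Rey} reaches any fixed order in total variation for the law at a single time. The work closest to ours is that of Davie \cite{Dav1,Dav2}. He replaces iterated integrals by polynomial perturbations of a Gaussian vector, and obtains any fixed order in Wasserstein distance for non-degenerate equations in $\mathbb R^d$.

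In this paper we show that (\ref{BDstep}) is the first member of a hierarchy of equivariant steps
\begin{equation}\label{step}
y_{i}=\exp_{y_{i-1}}\big(w_i+\ve\,\partial\varphi^{(n)}_{y_{i-1}}(\ve,w_i)\big),\qquad n=1,2,\dots
\end{equation}
where $\partial\varphi^{(n)}$ is the gradient of a polynomial of degree at most $n$ in $w_i$. We measure the error by the total variation distance between the joint laws of \emph{all} lattice values. The results are the following.
\begin{itemize}
\item The error is $\ve^{n/2}$ times an explicit geometric constant, up to $o(\ve^{n/2})$, and the weak order is $n$ (Theorem~\ref{th:orders}).
\item For analytic data the error up to time $T$ is at most $\sqrt T\,(Cn\ve)^{n/2}$, with $C$ independent of $n$, $\ve$ and $T$. It can therefore be made exponentially small in $1/\ve$ (Theorem~\ref{th:exp}).
\item When the constant is not zero, no consistent potential of degree $n$ gives a better rate, or a better constant in Hellinger distance (Theorem~\ref{th:lower}).
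\item The best order available to Gaussian tangent increments is $1$ or $3/2$, according to a Killing tensor condition, unless the manifold is flat and the drift parallel (Theorem~\ref{th:gauss}).
\end{itemize}
The $R/6$ formula of \cite{MG} has in general order exactly $1/2$, and we compute its error constant too.

Several ingredients are borrowed. Absorbing a density expansion into a polynomial change of a Gaussian variable goes back to Cornish and Fisher \cite{CF}, and we use it in the gradient form of \cite{Dav1,Dav2}. The density expansion is that of Minakshisundaram and Pleijel \cite{MP}. Majorant norms and optimal truncation are standard for analytic symbols \cite{BK} and in backward error analysis \cite{BG}. To our knowledge, the four theorems are new.

Section~\ref{sec:pre} fixes the notation. In section~\ref{sec:BD} we construct the potentials and state the main results. Section~\ref{sec:pi} contains their proofs. In section~\ref{sec:exe} we apply them to the $R/6$ formula, to Gaussian increments and to the sphere. We close with some comments on their limits.

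\section{Mathematical preliminaries}\label{sec:pre}

Let $(M,g)$ be a connected complete Riemann manifold of dimension $d$, and $h$ a vector field. We consider the diffusion $q_t$ started at $x_0$ with generator
\[
L=\tfrac12\Delta_g+h,
\]
and write $P_t(x,\cdot)$ for its transition probability. We say that a tensor field is $C_b^\infty$ if it is bounded together with each of its covariant derivatives. We always assume bounded geometry:
\begin{enumerate}[label=(B)]
\item The injectivity radius is positive, and $h$ and the curvature tensor $\Rm$ are $C_b^\infty$.
\end{enumerate}
This covers closed manifolds. It also covers $\mathbb R^d$ with a uniformly positive diffusion tensor, the setting of \cite{MG}, when the coefficients and their derivatives are bounded.

We use the following standard consequences of (B). In normal coordinates on balls of a fixed radius, the coefficients of $L$ and each of their derivatives are bounded independently of the center \cite{Sch}. The diffusion does not explode and has a strictly positive transition density. By parabolic Schauder estimates in these charts \cite{Kry}, Feynman-Kac expectations with $C_b^\infty$ potential and final datum are $C_b^\infty$ in space and time on bounded time intervals.

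For Theorem~\ref{th:exp} only, we also assume analyticity:
\begin{enumerate}[label=(A)]
\item In all normal charts, the coefficients of $L$ extend holomorphically to a common complex neighborhood of the origin, with a common bound.
\end{enumerate}
By compactness of the orthonormal frame bundle, (A) holds on a closed manifold whenever $g$ and $h$ are real analytic.

\subsection{Normal coordinates}

Fix $x$ and identify $T_xM$ with $\mathbb R^d$ by an orthonormal frame. On $T_xM$ we write $\partial$ and $\Delta$ for the Euclidean gradient and Laplacian, and $\cN=v\cdot\partial$. The centered Gaussian measure of covariance $t$ is $\gamma_t$, and its density is $G_t$. Let $\theta(v)=\sqrt{\det g(v)}$ be the volume density in normal coordinates, and put
\begin{equation}\label{Phi}
\Phi(v)=\tfrac12\ln\theta(v)+\int_0^1\langle h(\sigma(s)),\dot\sigma(s)\rangle\,\dd s,\qquad \sigma(s)=\exp_x(sv).
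\end{equation}
We denote by $\Phi_k$ the homogeneous Taylor term of degree $k$. It is a $C_b^\infty$ symmetric tensor field on $M$. The classical expansion \cite{Gray1}
\[
\ln\theta=-\tfrac16\Ric(v,v)-\tfrac1{12}\nabla_v\Ric(v,v)-\tfrac1{40}\nabla^2_{v,v}\Ric(v,v)-\tfrac1{180}\Tr\Rm_v^2+O(|v|^5),
\]
in which $\Rm_v=\Rm(\cdot,v)v$, gives
\begin{equation}\label{Phik}
\begin{aligned}
\Phi_1&=\langle h,v\rangle, &
\Phi_3&=-\tfrac1{24}\nabla_v(\Ric-2\Lie)(v,v),\\
\Phi_2&=-\tfrac1{12}(\Ric-3\Lie)(v,v), &
\Phi_4&=\nabla^2_{v,v}\big(\tfrac1{48}\Lie-\tfrac1{80}\Ric\big)(v,v)-\tfrac1{360}\Tr\Rm_v^2 .
\end{aligned}
\end{equation}
Here $\Lie(v,v)=2\langle\nabla_vh,v\rangle$ is the Lie derivative of the metric.

In the chart write $L=\frac12g^{ij}\partial_i\partial_j+b^i\partial_i$. Let $L^\dagger$ be its adjoint for Lebesgue measure, and set $\beta=\frac12(g^{ii}-d)+b\cdot v$. Since $\beta=L(|v|^2/2)-d/2$ and $\Delta_g(|v|^2/2)=d+\cN\ln\theta$, we have $\beta=\cN\Phi$. Gauss's lemma $g^{ij}v^j=v^i$ and the identity $\partial G_t=-vG_t/t$ yield, for every smooth $a(t,v)$,
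\begin{equation}\label{conj}
(\partial_t-L^\dagger)(G_t\,a)=t^{-1}G_t\,\cD a,\qquad \cD:=t\partial_t+\cN-\beta-tL^\dagger .
\end{equation}

\subsection{Wick polynomials}

For a homogeneous polynomial $p=\sum p_\alpha v^\alpha$ of degree $k$ we set
\[
\wick{p}=e^{-t\Delta/2}p,\qquad |p|_*^2=\sum_\alpha \alpha!\,p_\alpha^2 .
\]
The parameter $t$ is always the covariance of the Gaussian measure in use. Wick polynomials of different degrees are orthogonal in $L^2(\gamma_t)$, and
\begin{equation}\label{wick}
(\cN-t\Delta)\wick{p}=k\,\wick{p},\qquad
\int f\,\wick{p}\,\dd\gamma_t=t^k\!\int p(\partial)f\,\dd\gamma_t,\qquad
\int\wick{p}^{\,2}\,\dd\gamma_t=t^k|p|_*^2 .
\end{equation}

\subsection{Distances between path measures}

We write $\|\mu-\nu\|=\int|\dd\mu-\dd\nu|$ for the total variation distance, and define the Hellinger distance by $H(\mu,\nu)^2=\int(\sqrt{\dd\mu}-\sqrt{\dd\nu})^2$. For probability measures $H^2\le\|\mu-\nu\|\le2H$. Neither distance increases under a measurable map, and injective maps preserve both.

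Let $T=N\ve$, and let $\bP$ be the law of $(q_\ve,\dots,q_{N\ve})$. Let $\bQ$ be any other law for $(y_1,\dots,y_N)\in M^N$, with $y_0=x_0$. Denote by $P_{(i)}$ and $Q_{(i)}$ the two conditional laws of $y_{i+1}$ given the past, and put $H_i=H(P_{(i)},Q_{(i)})$. Let $\bP_i,\bQ_i$ be the laws of the first $i$ points and $m_i=\sqrt{\bP_i\bQ_i}$ their geometric mean, which has mass at most one. In passing from $m_i$ to $m_{i+1}$ the mass decreases by $\frac12\int H_i^2\,\dd m_i$. Therefore
\begin{equation}\label{chain}
H(\bP,\bQ)^2=\sum_{i=0}^{N-1}\int H_i^2\,\dd m_i,\qquad \|m_i-\bP_i\|\le H(\bP,\bQ),
\end{equation}
where the second relation follows from the Cauchy-Schwarz inequality. This is the discrete form of the Hellinger process \cite{JS}.

\section{Corrected Belopol'skaya-Daletskii representation}\label{sec:BD}

\subsection{Construction of the potentials}

We work with formal power series in $(t,v)$, and write $w$ for $v$ when the variable is a Wiener increment. The \emph{weight} of $t^jv^\alpha$ is $|\alpha|+2j$. A series has \emph{order} $m$ if all its terms have weight at least $m$. The projection $\Pi_K$ keeps the terms of weight at most $K$.

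There is a unique series $a=\sum_jt^ja_j(v)$ with
\[
\cD a=0,\qquad a(0,0)=1 .
\]
Indeed $\beta(0)=0$, so the equations $(j+\cN-\beta)a_j=L^\dagger a_{j-1}$, with $a_{-1}=0$, determine each $a_j$ degree by degree. In particular $a_0=e^\Phi$.

We look for a map $w\mapsto w+t\,\partial\psi(t,w)$ that carries $\gamma_t$ to $a\,\gamma_t$. The change of variables formula leads to
\begin{equation}\label{S}
S[\psi]=\ln a(t,w+t\partial\psi)+\Tr\ln(1+t\,\partial^2\psi)-\tfrac t2|\partial\psi|^2-\cN\psi .
\end{equation}
There is a unique series $\varphi$ with $\varphi(t,0)=0$ such that $S[\varphi]$ does not depend on $w$. To see this, note that $\psi$ enters the first three terms of (\ref{S}) only with a factor $t$. The coefficient of $t^j$ in $\cN\varphi$ is thus determined by the coefficients of lower powers of $t$. For $j=0$ we find $\cN\varphi(0,\cdot)=\Phi$.

Expand $\varphi$ in Wick polynomials:
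\[
\varphi=\sum_{k,j\ge0}t^j\,\wick{c_{k,j}},\qquad\text{where}\qquad \sum_{k,j\ge0} t^jc_{k,j}=e^{t\Delta/2}\varphi
\]
and $c_{k,j}(w)$ is homogeneous of degree $k$. Then $c_{k,0}=\Phi_k/k$ for $k\ge1$. We define
\begin{equation}\label{phin}
\varphi^{(n)}=\sum_{k\ge1,\;k+j\le n}t^j\,\wick{c_{k,j}} .
\end{equation}
We denote by $\bQ^{(n)}$ the law of the chain (\ref{step}) started at $x_0$, where $w_i$ has law $\gamma_\ve$ on $T_{y_{i-1}}M$ conditionally on the past.

We record three properties of the construction.
\begin{enumerate}[label={\bfseries R-\roman*}]
\item Every operation commutes with orthogonal changes of frame. The $c_{k,j}$ are therefore tensor fields, and (\ref{step}) depends on no choice of coordinates or frame. Each $c_{k,j}$ is obtained in finitely many algebraic steps from the Taylor coefficients of $L$, and is bounded on $M$.
\item We have $\varphi^{(1)}=\langle h,w\rangle$, so the case $n=1$ is exactly (\ref{BDstep}).
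\item\label{R3} Suppose that $\psi-\psi'$ has order $m\ge1$. Then $t\partial(\psi-\psi')$ has order $m+1$, while $t\partial^2\psi$ and $t\partial^2\psi'$ have order two. Hence
\[
S[\psi']-S[\psi]=(\cN-t\Delta)(\psi-\psi')+(\text{order }m+1).
\]
Up to a series in $t$ alone, $\varphi-\varphi^{(n)}$ equals $\wick{\Phi_{n+1}}/(n+1)$ plus a series of order $n+2$. By (\ref{wick}),
\begin{equation}\label{residual}
S[\varphi^{(n)}]=(\text{series in }t)+\wick{\Phi_{n+1}}+(\text{order }n+2).
\end{equation}
\end{enumerate}

\subsection{Main results}

The error is governed by the random variable
\[
I_n=\int_0^T|\Phi_{n+1}|_*^2(q_t)\,\dd t .
\]
Since the transition density is positive, $\E I_n>0$ unless $\Phi_{n+1}$ vanishes on all of $M$.

\begin{theorem}\label{th:orders}
Fix $n\ge1$ and $T>0$. As $\ve=T/N\to0$,
\begin{align}
\|\bP-\bQ^{(n)}\|&=\sqrt{2/\pi}\;\E\big(\sqrt{I_n}\,\big)\,\ve^{n/2}+o(\ve^{n/2}),\label{TV}\\
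H(\bP,\bQ^{(n)})&=\tfrac12\sqrt{\E I_n}\;\ve^{n/2}+o(\ve^{n/2}).\label{Hel}
\end{align}
Moreover $\E f(y_N)-\E f(q_T)=O(\ve^n)$ for every $C_b^\infty$ function $f$.
\end{theorem}

\begin{theorem}\label{th:exp}
Assume (A). There is a constant $C$, depending only on $(M,g,h)$, such that for all $n,N\ge1$, all $\ve>0$ and all $x_0$,
\[
\|\bP-\bQ^{(n)}\|\le\sqrt T\,(Cn\ve)^{n/2}.
\]
In particular, if $eC\ve\le1$ and $n=\lfloor1/(eC\ve)\rfloor$, the error is at most $\sqrt{eT}\,e^{-1/(2eC\ve)}$.
\end{theorem}

To state optimality, we call \emph{scheme of degree $n$} any family of processes, indexed by $\ve$, of the form
\begin{equation}\label{scheme}
y_{i+1}=\exp_{y_i}\big(\sqrt\ve\,(\xi_{i+1}+\partial U_i(\xi_{i+1}))\big),\qquad y_0=x_0 .
\end{equation}
Here $\xi_{i+1}$ is conditionally standard Gaussian. The polynomial $U_i$ on $T_{y_i}M$ has degree at most $n$, and may depend measurably on $\ve$, $i$ and $y_0,\dots,y_i$. We require only the consistency condition that $\|\partial U_i\|_{L^2(\gamma_1)}\to0$ as $\ve\to0$, uniformly in $i$ and in the past. The chain (\ref{step}) is such a scheme.

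\begin{theorem}\label{th:lower}
Fix $n\ge1$ and $T>0$, and suppose that $\Phi_{n+1}\not\equiv0$. There is $c>0$ such that the law $\bQ$ of every scheme of degree $n$ satisfies
\[
\liminf_{\ve\to0}\ve^{-n/2}\|\bP-\bQ\|\ge c,\qquad
\liminf_{\ve\to0}\ve^{-n/2}H(\bP,\bQ)\ge\tfrac12\sqrt{\E I_n}.
\]
\end{theorem}

\section{Accuracy of the finite dimensional approximations}\label{sec:pi}

Throughout this section
\[
K=2n+3,\qquad A=\Pi_Ka,\qquad \varphi^*=\Pi_K\varphi,
\]
and $S_K[\psi]$ is (\ref{S}) with $A$ in place of $a$. The difference $S_K[\psi]-S[\psi]$ has order $K+1$. All terms of $\varphi^{(n)}$ have weight at most $2n-1<K$.

The constant $C$ may increase from line to line. It never depends on the base point $x$ or on $\ve$. In sections~\ref{sec:size} and~\ref{sec:st}, \emph{under (A) it does not depend on $n$ either}. The symbols $O$ and $o$ refer to fixed $n$ and are uniform in $x$.

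\subsection{Size of the coefficients}\label{sec:size}

Write $L^\dagger=\frac12g^{ij}\partial_i\partial_j+\tilde b^i\partial_i+\tilde c$. Let $\rho_0\le1$ be smaller than the radius of the normal charts. Under (A), after decreasing $\rho_0$, Cauchy's estimates give $C_0\ge1$ such that each of $g^{ij},\tilde b^i,\tilde c,\beta$ is the sum of a Taylor series with $\sum|f_\alpha|\rho_0^{|\alpha|}\le C_0$. Without (A), we replace these functions by their Taylor polynomials of degree $K$. This leaves $A$ unchanged, and the same bound holds with $C_0$ depending on $K$. We set
\[
\Lambda=32\,C_0K,\qquad \rho=\frac{\rho_0}{16\,C_0},\qquad r=\frac\rho8,\qquad
\Big\|\sum f_{\alpha,j}v^\alpha t^j\Big\|_s=\sum|f_{\alpha,j}|\,s^{|\alpha|+2j}\Lambda^{-j}.
\]
These norms are submultiplicative. If $f$ has order $m$, then
\begin{equation}\label{point}
|f(t,v)|\le\|f\|_s\Big(\frac{|v|^2+\Lambda t}{s^2}\Big)^{m/2}\qquad\text{for }|v|\le s,\quad 0\le\Lambda t\le s^2 .
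\end{equation}
If $\psi$ is a polynomial of weight at most $K$ and $u=\cN\psi$, inspection of monomials gives
\begin{equation}\label{der}
\sum_i\|t\partial_i\psi\|_s\le\frac s\Lambda\|u\|_s,\qquad
\sum_{i,l}\|t\partial_i\partial_l\psi\|_s\le\frac K\Lambda\|u\|_s,\qquad
\big\|t|\partial\psi|^2\big\|_s\le\frac{\|u\|_s^2}\Lambda .
\end{equation}

\begin{lemma}\label{lem:size}
We have $\|A-1\|_\rho\le1/7$. For $\psi=\varphi^*$ and for $\psi=\varphi^{(n)}$ we have $\|\cN\psi\|_r\le1$ and $\|S_K[\psi]\|_r\le2$.
\end{lemma}

\begin{proof}
Neither $\beta$ nor $tL^\dagger$ lowers the weight, so
\[
A-1=\Pi_K(t\partial_t+\cN)^{-1}(\beta A+tL^\dagger A).
\]
Since $\beta(0)=0$, we have $\|\beta\|_\rho\le C_0\rho/\rho_0=1/16$. Let $f$ be a monomial of degree $k\le K$ in $v$. Then
\begin{equation}\label{tL}
\|tL^\dagger f\|_\rho\le C_0(k^2+k+1)\Lambda^{-1}\|f\|_\rho .
\end{equation}
On each monomial of $tL^\dagger f$ the eigenvalue of $t\partial_t+\cN$ is at least $\max(1,k-1)$. Furthermore $(k^2+k+1)/\max(1,k-1)\le k+5\le2K$. It follows that $\|A-1\|_\rho\le(\frac1{16}+\frac1{16})\|A\|_\rho$. This gives the first claim, and also $\|\ln A\|_\rho\le1/6$.

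Let $s\le\rho/2$, and let $\psi$ have weight at most $K$ with $\|\cN\psi\|_s\le1$. By (\ref{der}), each component of $w+t\partial\psi$ has norm at most $2s\le\rho$. Hence $\|\ln A(t,w+t\partial\psi)\|_s\le\|\ln A\|_\rho$. Expanding the matrix logarithm and using (\ref{der}) again, we get
\begin{equation}\label{ball}
\|S_K[\psi]+\cN\psi\|_s\le\tfrac16-\ln\big(1-\tfrac1{32}\big)+\tfrac1{2\Lambda}<1 .
\end{equation}

Consider polynomials $u$ of weight at most $K$ that vanish at $w=0$. Define $\mathcal Tu$ by deleting from $\Pi_K(S_K[\cN^{-1}u]+u)$ the terms independent of $w$. By (\ref{ball}), $\mathcal T$ preserves the unit ball of $\|\cdot\|_{\rho/2}$. By remark~\ref{R3}, $\cN\varphi^*$ is a fixed point. If $t^j$ divides $u-u'$, then $t^{j+1}$ divides $\mathcal Tu-\mathcal Tu'$. Thus $\cN\varphi^*=\mathcal T^K0$, and so $\|\cN\varphi^*\|_{\rho/2}\le1$.

The polynomial $\varphi^{(n)}$ arises from $\varphi^*$ by applying $e^{t\Delta/2}$, deleting monomials, and applying $e^{-t\Delta/2}$. These operations preserve weights. On the component of weight $m\le K$, the operator $t\Delta$ has norm at most $m^2/\Lambda\le m/32$. The norm of this component of $\cN\varphi^{(n)}$ is therefore at most $m\,e^{m/32}\le4^m$ times that of $\cN\varphi^*$. Passing from the radius $\rho/2$ to $r$ gains a factor $4^{-m}$, so $\|\cN\varphi^{(n)}\|_r\le1$. The bound on $S_K$ now follows from (\ref{ball}) with $s=r$.
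\end{proof}

\subsection{Short time asymptotics}\label{sec:st}

The next result expresses the true transition probability as a reweighting of the Wiener increment in the corrected step. Let $\cB=\{|w|<r\}$.

\begin{proposition}\label{prop}
Let $(\psi,m)$ be $(\varphi^{(n)},n)$ or $(\varphi^*,K)$. Put $F(w)=w+\ve\,\partial\psi(\ve,w)$ and $\Psi=\exp_x\circ F$. If $CK\ve\le1$, then $\Psi$ is injective on $\cB$, and there is a probability density $Y$ with respect to $\gamma_\ve$, vanishing outside $\cB$, such that
\begin{gather}
\|P_\ve(x,\cdot)-\Psi_*(Y\gamma_\ve)\|+\gamma_\ve(\cB^c)^{1/2}\le(CK\ve)^{n+2},\label{p1}\\
\|Y-1\|_{L^2(\gamma_\ve)}\le(CK\ve)^{(m+1)/2}.\label{p2}
\end{gather}
For $\psi=\varphi^{(n)}$ we have in addition
\begin{equation}\label{p3}
Y=1+\wick{\Phi_{n+1}}+O(\ve^{(n+2)/2})\quad\text{in }L^4(\gamma_\ve).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\Lambda\ve\le r^2$. The $L^p(\gamma_1)$ norm of $|v|$ is at most $\sqrt{d+p}$. Together with Markov's inequality this gives
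\begin{equation}\label{mom}
\int(|v|^2+\Lambda t)^{p/2}\dd\gamma_t\le(CKt)^{p/2}\quad(1\le p\le2K+2),\qquad
\gamma_\ve(|v|\ge r/2)\le(CK\ve)^{K+1}.
\end{equation}

\emph{Step 1: the parametrix.} Let $0\le\chi\le1$ be a smooth radial function, equal to one for $|v|\le2r$ and supported in $|v|<4r$. The series $\cD A=-(1-\Pi_K)(\beta A+tL^\dagger A)$ has order $K+1$, and $\|\cD A\|_\rho\le CK$ by (\ref{tL}). The function $\cD(\chi A)-\chi\cD A$ vanishes for $|v|\le2r$. It is bounded by $C$ for $t\le\ve$, because $|A|+t|\partial A|\le C$ on the support of $\chi$ by Lemma~\ref{lem:size} and (\ref{der}). Hence (\ref{point}) gives
\begin{equation}\label{defect}
|\cD(\chi A)|\le CK\Big(\frac{|v|^2+\Lambda t}{r^2}\Big)^{(K+1)/2},\qquad 0<t\le\ve .
\end{equation}
Without (A), restoring the Taylor remainders of the coefficients adds $O(|v|^{K+1})$. So (\ref{defect}) holds for the true operator $\cD$ in both cases.

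Take $f$ smooth and compactly supported with $|f|\le1$. Differentiate $\int(P_{\ve-t}f)(\exp_xv)\,\chi A\,\dd\gamma_t$ in $t$, using the backward equation and (\ref{conj}). This integral tends to $P_\ve f(x)$ as $t\downarrow0$. By (\ref{defect}) and (\ref{mom}),
\begin{equation}\label{duh}
\|P_\ve(x,\cdot)-(\exp_x)_*(\chi A\gamma_\ve)\|\le\int_0^\ve\frac{\dd t}t\int|\cD(\chi A)|\,\dd\gamma_t\le(CK\ve)^{(K+1)/2}.
\end{equation}

\emph{Step 2: the change of variables.} By Lemma~\ref{lem:size} and (\ref{der}), on $\cB$ we have $|F(w)-w|\le r/32$, and $\partial F-1$ has operator norm at most $1/32$. Thus $F$ is a diffeomorphism of $\cB$ onto a subset of $\{|v|<2r\}$, and $\Psi$ is injective on $\cB$. By the contraction principle, $F(\cB)$ contains $\{|v|\le r/2\}$.

Let $S=S_K[\psi](\ve,\cdot)$. By Lemma~\ref{lem:size} this series converges on $\cB$, and its definition says that
\[
A(\ve,F)\,G_\ve(F)\,\det\partial F=e^SG_\ve .
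\]
In other words $F_*(1_\cB e^S\gamma_\ve)=1_{F(\cB)}A\gamma_\ve$. This measure differs from $\chi A\gamma_\ve$ by at most $2\gamma_\ve(|v|\ge r/2)$. Since $(K+1)/2=n+2$, (\ref{mom}) and (\ref{duh}) give
\[
\|P_\ve(x,\cdot)-\Psi_*(1_\cB e^S\gamma_\ve)\|\le(CK\ve)^{n+2}.
\]
In particular the mass $\int_\cB e^S\dd\gamma_\ve$ differs from one by at most this amount. We let $Y$ be $1_\cB e^S$ divided by its mass, and obtain (\ref{p1}).

\emph{Step 3: the size of the weight.} Put $S'=S_K[\psi]-S_K[\psi]|_{w=0}$. Then $Y=1_\cB e^{S'}/z$ with $z=\int_\cB e^{S'}\dd\gamma_\ve$. By remark~\ref{R3} the series $S'$ has order $m+1$, and $\|S'\|_r\le2$ by Lemma~\ref{lem:size}. From (\ref{point}) and (\ref{mom}),
\[
|z-1|\le\|1_\cB e^{S'}-1\|_{L^2(\gamma_\ve)}\le e^2\|1_\cB S'\|_{L^2(\gamma_\ve)}+\gamma_\ve(\cB^c)^{1/2}\le(CK\ve)^{(m+1)/2}.
\]
After enlarging $C$ we have $z\ge1/2$, and (\ref{p2}) follows.

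For $\psi=\varphi^{(n)}$, let $z_0=O(\ve^{(n+1)/2})$ be the value of $\wick{\Phi_{n+1}}$ at $w=0$. By (\ref{residual}) and (\ref{point}),
\[
1_\cB e^{S'}=1-z_0+\wick{\Phi_{n+1}}+O(\ve^{(n+2)/2})\quad\text{in }L^4(\gamma_\ve).
\]
The Wick polynomial has mean zero, so $z=1-z_0+O(\ve^{(n+2)/2})$. Dividing by $z$ gives (\ref{p3}).
\end{proof}

\subsection{From one step to the path measure}

Let $Q_\ve(x,\cdot)=\Psi_*\gamma_\ve$, with $\psi=\varphi^{(n)}$, be the transition probability of (\ref{step}).

\begin{proof}[Proof of Theorem~\ref{th:exp}]
By (\ref{p1}), the triangle inequality and the injectivity of $\Psi$ on $\cB$,
\begin{equation}\label{H1}
\Big|H\big(P_\ve(x,\cdot),Q_\ve(x,\cdot)\big)-\|\sqrt Y-1\|_{L^2(\gamma_\ve)}\Big|\le(CK\ve)^{(n+2)/2}.
\end{equation}
Since $|\sqrt Y-1|\le|Y-1|$, (\ref{p2}) gives $H_i^2\le(CK\ve)^{n+1}$ with $C$ independent of $n$. As $H_i^2\le2$ always, this bound holds for every $\ve$ after enlarging $C$. By (\ref{chain}),
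\[
\|\bP-\bQ^{(n)}\|^2\le4N(CK\ve)^{n+1}=4CKT\,(CK\ve)^n .
\]
Finally $K\le5n\le5^n$, so the prefactor $4CK$ can be absorbed into $C^n$.
\end{proof}

For the constant in (\ref{TV}) we need a limit theorem for products of weights along the chain (\ref{step}).

\begin{lemma}\label{lem:clt}
Let $p,p'$ be $C_b^\infty$ fields of homogeneous polynomials of degree $n+1$. Let $Y(x,\cdot)$ and $Y'(x,\cdot)$ be probability densities with respect to $\gamma_\ve$ that equal $1+\wick{p}$ and $1+\wick{p'}$ up to $O(\ve^{(n+2)/2})$ in $L^2(\gamma_\ve)$. Put $Y_i=Y(y_{i-1},w_i)$ and $Y_i'=Y'(y_{i-1},w_i)$. Then
\[
\ve^{-n/2}\,\E\Big|\prod_{i=1}^NY_i-\prod_{i=1}^NY_i'\Big|\longrightarrow\sqrt{2/\pi}\;\E\sqrt I,\qquad I=\int_0^T|p-p'|_*^2(q_t)\,\dd t .
\]
\end{lemma}

\begin{proof}
The product $\ell_i=Y_1\cdots Y_i$ is a martingale, and $\E(\ell_i-1)^2\le(1+C\ve^{n+1})^N-1=O(\ve^n)$. Writing $p_i=\wick{p}(y_{i-1},w_i)$, we have
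\[
\ell_N-1-\sum_ip_i=\sum_i\big[(\ell_{i-1}-1)(Y_i-1)+(Y_i-1-p_i)\big].
\]
The summands are martingale differences with second moments $O(\ve^{2n+1}+\ve^{n+2})$. So the right side is $O(\ve^{(n+1)/2})$ in $L^2$. The same holds for $Y'$.

Set $w_i=\sqrt\ve\,\xi_i$, and let $Z(x,\xi)$ be the Wick polynomial of $p-p'$ with covariance one. It remains to find the limit of $\E|X|$, where $X=\sqrt\ve\sum_iZ(y_{i-1},\xi_i)$. For real $\lambda$, let $u$ be the Feynman-Kac solution of
\[
\partial_tu+Lu-\tfrac{\lambda^2}2|p-p'|_*^2\,u=0,\qquad u(T,\cdot)=1 .
\]
The tangent increment is $F=\sqrt\ve\,\xi+\ve h+O(\ve^{3/2})$ in all moments. Since $n+1\ge2$, we have $\E Z=0$, $\E(Z\xi)=0$ and $\E Z^2=|p-p'|_*^2$. Taylor's formula along the geodesic therefore gives
\[
\E\Big[e^{\mathrm i\lambda\sqrt\ve Z(x,\xi)}\,u(t+\ve,\exp_xF)\Big]=u(t,x)+O(\ve^{3/2}).
\]
After $N$ iterations, $\E e^{\mathrm i\lambda X}=u(0,x_0)+O(\sqrt\ve)$, and $u(0,x_0)=\E e^{-\lambda^2I/2}$. Thus $X$ converges in law to $\sqrt I$ times an independent standard Gaussian variable. Its second moment is bounded, so $\E|X|$ converges to the stated limit.
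\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orders}]
\emph{Total variation.} By (\ref{p1}), replacing $P_\ve$ with $\Psi_*(Y\gamma_\ve)$ at each of the $N$ steps changes $\bP$ by $O(\ve^{n+1})$. The new measure is the law of the chain (\ref{step}) when its noise is weighted by $\prod Y_i$. On the event that all $w_i$ lie in $\cB$, the path determines the noise. The complementary event has probability $O(\ve^{2n+3})$. Hence
\[
\|\bP-\bQ^{(n)}\|=\E\Big|\prod_iY_i-1\Big|+O(\ve^{n+1}).
\]
Now (\ref{p3}) and Lemma~\ref{lem:clt}, with $Y'=1$, give (\ref{TV}).

\emph{Hellinger distance.} We have $|\sqrt Y-1-\frac12(Y-1)|\le\frac12(Y-1)^2$. So (\ref{H1}), (\ref{p3}) and (\ref{wick}) yield
\[
H_i^2=\tfrac14\ve^{n+1}|\Phi_{n+1}|_*^2(y_i)+O(\ve^{n+3/2}).
\]
By (\ref{chain}), $H(\bP,\bQ^{(n)})=O(\ve^{n/2})$. Replacing $m_i$ with $\bP_i$ in the sum (\ref{chain}) then costs $o(\ve^n)$. What remains is $\ve^n/4$ times a Riemann sum for $\E I_n$, up to $o(\ve^n)$. This proves (\ref{Hel}).

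\emph{Weak order.} Let $F$ and $F^*$ be the maps associated with $\varphi^{(n)}$ and $\varphi^*$, and put $\tilde f=\chi\,f\circ\exp_x$. By Proposition~\ref{prop}, applied to both potentials,
\[
P_\ve f(x)-Q_\ve f(x)=\int\big(\tilde f(F^*)-\tilde f(F)\big)\dd\gamma_\ve+O(\ve^{n+2}).
\]
The difference $F^*-F$ is a finite sum of terms $\ve^{j+1}\wick{\partial c_{k,j}}$ with $k\ge1$ and $k+j\ge n+1$. Its mean square is $O(\ve^{n+2})$, so we may linearize $\tilde f$ at $F$. By the second identity in (\ref{wick}), each linear term satisfies
\[
\ve^{j+1}\int(\partial\tilde f)(F)\cdot\wick{\partial c_{k,j}}\,\dd\gamma_\ve=O(\ve^{j+k}).
\]
Consequently
\begin{equation}\label{local}
P_\ve f-Q_\ve f=O(\ve^{n+1}),
\end{equation}
with a constant controlled by finitely many derivatives of $f$. We conclude by applying (\ref{local}) to the functions $P_{i\ve}f$ in the identity $P_T-Q_\ve^N=\sum_{i=0}^{N-1}Q_\ve^{N-1-i}(P_\ve-Q_\ve)P_{i\ve}$.
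\end{proof}

\subsection{Lower bounds}

A potential of degree $n$ has no component along the Wick polynomials of degree $n+1$. We build a bounded observable that detects the missing component.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
\emph{One step.} Fix $\eta\in(0,1/4]$. Condition on the past, and write $x=y_i$ and $U=U_i$. All estimates below are uniform in $i$ and in the past. Let $U^*(\xi)=\varphi^*(\ve,\sqrt\ve\,\xi)$, so that $\|\partial U^*\|_{L^2(\gamma_1)}=O(\sqrt\ve)$. By Proposition~\ref{prop}, the step (\ref{scheme}) with potential $U^*$ has law $P_{(i)}$ up to $O(\ve^{n+2})$ in total variation.

Put $V=U^*-U$ and $\nu=\|(\cN-\Delta)V\|_{L^2(\gamma_1)}$. The Wick expansion of $V$ shows that $\|\partial V\|_{L^2(\gamma_1)}\le\nu$. Its component of degree $n+1$ comes from $U^*$ alone, whence
\begin{equation}\label{nu}
\nu\ge\ve^{(n+1)/2}\big(|\Phi_{n+1}|_*(x)-O(\ve)\big).
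\end{equation}
Polynomials of degree at most $K$ form a finite-dimensional space. So there is a smooth radial function $0\le\omega\le1$ of compact support, depending only on $\eta$, $K$ and $d$, such that $\int\omega p^2\dd\gamma_1\ge(1-\eta)\int p^2\dd\gamma_1$ for all of them. Let
\[
f=\omega\,(\cN-\Delta)V/\nu,
\]
with $f=0$ if $\nu=0$. The $C^2$ norm of $f$ is bounded by a constant $C_\eta$, and $\int f^2\dd\gamma_1\le1$. The consistency condition and Gaussian integration by parts give, for small $\ve$,
\begin{align*}
\E f(\xi+\partial U^*)-\E f(\xi+\partial U)
&=\int_0^1\E\big[\partial f(\xi+\partial U+s\,\partial V)\cdot\partial V\big]\dd s\\
&=\E\big[f\,(\cN-\Delta)V\big]+o(1)\,\nu\;\ge\;(1-2\eta)\,\nu .
\end{align*}
Likewise, the expectation of $f^2$ at either argument is at most $1+o(1)$.

Define $f_i$ on $M$ by $f_i(\exp_xv)=f(v/\sqrt\ve)$ for $|v|<\rho_0$, and by zero elsewhere. Both tangent increments have length less than $\rho_0$, except with a probability smaller than any power of $\ve$. With (\ref{nu}) we obtain
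\begin{equation}\label{test}
\begin{gathered}
P_{(i)}f_i-Q_{(i)}f_i\ge\ve^{(n+1)/2}\big((1-2\eta)|\Phi_{n+1}|_*(y_i)-o(1)\big),\\
|f_i|\le C_\eta,\qquad P_{(i)}f_i^2\le1+o(1),\qquad Q_{(i)}f_i^2\le1+o(1).
\end{gathered}
\end{equation}

\emph{Hellinger distance.} By the Cauchy-Schwarz inequality,
\[
|P_{(i)}f_i-Q_{(i)}f_i|\le H_i\Big(\sqrt{P_{(i)}f_i^2}+\sqrt{Q_{(i)}f_i^2}\Big).
\]
Hence $H_i^2\ge\frac14\ve^{n+1}\big((1-2\eta)^2|\Phi_{n+1}|_*^2(y_i)-o(1)\big)$. Inserting this in (\ref{chain}) gives
\[
\ve^{-n}H(\bP,\bQ)^2\ge\tfrac14(1-2\eta)^2\,\E I_n-o(1)-C\,H(\bP,\bQ).
\]
The last term tends to zero along any sequence on which the left side stays bounded. Letting $\eta\downarrow0$ proves the second assertion.

\emph{Total variation.} Take $\eta=1/4$, and consider the path functionals
\[
X_k=\sqrt\ve\sum_{i<k}\big(P_{(i)}f_i-f_i(y_{i+1})\big),\qquad
\tau=N\wedge\min\{k:|X_k|\ge\lambda\},\qquad
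J=\ve\sum_{i<\tau}|\Phi_{n+1}|_*(y_i).
\]
For small $\ve$ we have $|X_\tau|\le\lambda+1$. Under $\bP$ the process $X$ is a martingale with $\E_\bP X_N^2\le2T$. So $\E_\bP X_\tau=0$, and $\bP(\tau<N)\le2T/\lambda^2$ by Doob's inequality.

The number $J_0=\E\int_0^T|\Phi_{n+1}|_*(q_t)\,\dd t$ is positive. We can therefore fix $\lambda$, independently of the scheme, so that $\E_\bP J\ge J_0/2$ for small $\ve$. Since $J$ is bounded, (\ref{test}) gives
\[
(\lambda+1)\|\bP-\bQ\|\ge\E_\bQ X_\tau\ge\ve^{n/2}\big(\tfrac12\E_\bQ J-o(1)\big)\ge\ve^{n/2}\big(\tfrac14J_0-o(1)-C\|\bP-\bQ\|\big).
\]
The first assertion follows with $c=J_0/(4\lambda+4)$.
\end{proof}

\subsection{Summary}

Choose orthonormal frames in any measurable way, so that each $w_i$ ranges over $\mathbb R^d$. For every measurable functional $\mathcal F$ with $|\mathcal F|\le1$ we have proved
\[
\E\,\mathcal F(q_\ve,\dots,q_{N\ve})=\int\mathcal F(y_1,\dots,y_N)\prod_{i=1}^N\frac{e^{-|w_i|^2/2\ve}\,\dd^dw_i}{(2\pi\ve)^{d/2}}+O(\ve^{n/2}),
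\]
uniformly in $\mathcal F$, with the $y_i$ given by (\ref{step}). The integral is Gaussian and exactly normalized. It contains no Jacobian, counterterm or cut-off. Under (A), and with $n$ as in Theorem~\ref{th:exp}, the remainder is at most $\sqrt{eT}\,e^{-c/\ve}$ with $c>0$ independent of $T$.

\section{Examples of application}\label{sec:exe}

\subsection{The error of the $R/6$ formula}

The lattice measure $\mathbf W$ derived in \cite{MG} is the product of the kernels
\[
k_\ve(x,\dd y)=(2\pi\ve)^{-d/2}\exp\Big(-\frac{|\exp_x^{-1}y-\ve h(x)|^2}{2\ve}+\frac{\ve R(x)}6\Big)\operatorname{dvol}_g(y),
\]
which are defined off the cut locus. We claim that, with $|\cdot|$ the Hilbert-Schmidt norm,
\begin{align}
\|\bP-\bQ^{(1)}\|&=\frac{\sqrt\ve}{6\sqrt\pi}\,\E\Big(\int_0^T|\Ric-3\Lie|^2(q_t)\,\dd t\Big)^{1/2}+o(\sqrt\ve),\label{e1}\\
\|\bP-\mathbf W\|&=\frac{\sqrt\ve}{6\sqrt\pi}\,\E\Big(\int_0^T|\Ric+3\Lie|^2(q_t)\,\dd t\Big)^{1/2}+o(\sqrt\ve).\label{e2}
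\end{align}
In both formulas the square root is taken inside the expectation. For a quadratic form, $|\cdot|_*^2$ is twice the squared Hilbert-Schmidt norm. So (\ref{e1}) follows from (\ref{TV}) and (\ref{Phik}).

To prove (\ref{e2}), use the variable $w=\exp_x^{-1}y-\ve h$. In it, $k_\ve$ has density $\theta(w+\ve h)\,e^{\ve R/6}$ with respect to $\gamma_\ve$. Bishop's comparison theorem gives $\theta(v)\le e^{C|v|}$ before the cut locus. Hence the mass outside $\cB$ is smaller than any power of $\ve$. On $\cB$ the density is
\[
1-\tfrac16\wick{\Ric(w,w)}+(\text{an odd polynomial in $w$ of weight }3)+O\big((|w|^2+\ve)^2\big).
\]
Its mass is therefore $1+O(\ve^2)$. Restricting it to $\cB$ and normalizing it changes $\mathbf W$ by $O(\ve)$, and produces a density $Y'$ as in Lemma~\ref{lem:clt} with $p'=-\Ric/6$. As in the proof of (\ref{TV}), $\|\bP-\mathbf W\|=\E|\prod Y_i-\prod Y_i'|+O(\ve)$. Since $\Phi_2-p'=(\Ric+3\Lie)/12$, the lemma gives (\ref{e2}).

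The Belopol'skaya-Daletskii chain and the $R/6$ formula thus have in general the same order $1/2$. Their leading errors differ by the sign of the drift term.

\subsection{The second member of the hierarchy}

For $n=2$ the step is $y=\exp_xF$ with
\begin{equation}\label{n2}
F=w+\ve h-\frac\ve{12}(\Ric-3\Lie)\,w+\ve^2\Big(\frac12\nabla_hh+\frac14\Delta_gh-\frac1{12}\Ric h-\frac1{24}\nabla R\Big).
\end{equation}
Here symmetric tensors act as endomorphisms, and $\Delta_gh=\Tr\nabla^2h$. The increment is still Gaussian. By Theorem~\ref{th:orders} it has order one in total variation on the whole lattice, and weak order two. Curvature-dependent rescalings of the noise of this kind are familiar from Langevin algorithms on compact groups \cite{Bat}.

The first three terms of (\ref{n2}) follow from (\ref{phin}) and (\ref{Phik}). The last term is $\ve^2\partial c_{1,1}$. Applying (\ref{local}) to the functions $\chi v^i$ shows that $\partial_ic_{1,1}=\frac12L^2v^i(0)$. To evaluate this, start from
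\[
g^{ij}=\delta^{ij}+\tfrac13\langle\Rm(e_i,v)v,e_j\rangle+\tfrac16\langle(\nabla_v\Rm)(e_i,v)v,e_j\rangle+O(|v|^4).
\]
The formula $\Delta_gv^i=\partial_jg^{ij}+g^{ij}\partial_j\ln\theta$ and the contracted Bianchi identity give
\[
\Delta_gv^i=-\tfrac23\Ric(e_i,v)+\tfrac1{12}\nabla_i\Ric(v,v)-\tfrac12\nabla_v\Ric(e_i,v)+O(|v|^3).
\]
At the origin $\nabla^2v^i=0$. Using also the Bochner identity $\Delta_g\nabla=\nabla\Delta_g+\Ric\nabla$, we find there
\[
\Delta_g^2v^i=-\tfrac13\nabla^iR,\quad h(\Delta_gv^i)=-\tfrac23(\Ric h)^i,\quad \Delta_g(hv^i)=\big(\Delta_gh+\tfrac13\Ric h\big)^i,\quad h(hv^i)=(\nabla_hh)^i,
\]
where $h$ acts on functions as a derivation. Adding these with weights $\frac18,\frac14,\frac14,\frac12$ gives the last term of (\ref{n2}).

\subsection{The limits of Gaussian increments}

Call a scheme \emph{Gaussian} if its tangent increment is conditionally Gaussian, with mean $o(\sqrt\ve)$ and covariance $\ve(1+o(1))$ uniformly. Taking the symmetric square root of the covariance shows that these are, in law, exactly the schemes of degree two. Recall that a symmetric tensor $\mathsf K$ is a \emph{Killing tensor} if $\nabla_v\mathsf K(v,v)=0$ for all $v$.

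\begin{theorem}\label{th:gauss}
The best order of $\|\bP-\bQ\|$ among Gaussian schemes is as follows.
\begin{enumerate}[label=(\alph*)]
\item If $\Ric-2\Lie$ is not a Killing tensor, it is exactly $\ve$, and $\bQ^{(2)}$ attains it.
\item If $M$ is flat and $h$ is parallel, then $\bQ^{(1)}=\bP$.
\item In all other cases it is exactly $\ve^{3/2}$, and $\bQ^{(3)}$ is Gaussian and attains it.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{Phik}), the Killing condition means that $\Phi_3\equiv0$. Case (a) thus follows from Theorems~\ref{th:orders} and~\ref{th:lower} with $n=2$. In case (b), the diffusion started at $x$ is the image under $\exp_x$ of a Euclidean Brownian motion with constant drift.

Suppose now that $\Phi_3\equiv0$. Then $c_{3,0}=0$, so $\varphi^{(3)}$ has degree at most two and $\bQ^{(3)}$ is Gaussian. Every Gaussian scheme is also a scheme of degree three. Theorems~\ref{th:orders} and~\ref{th:lower} with $n=3$ therefore prove (c), provided that $\Phi_4\not\equiv0$.

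It remains to show that $\Phi_3\equiv\Phi_4\equiv0$ occurs only in case (b). Along a geodesic $\sigma\colon\mathbb R\to M$ put $\varrho=\Ric(\dot\sigma,\dot\sigma)$ and $\kappa=\langle h,\dot\sigma\rangle$. By (\ref{Phik}) the two conditions read
\[
4\kappa''=\varrho',\qquad \tfrac1{24}\kappa'''-\tfrac1{80}\varrho''-\tfrac1{360}\Tr\Rm_{\dot\sigma}^2=0 .
\]
Eliminating $\kappa$ gives $\varrho''=-\frac43\Tr\Rm_{\dot\sigma}^2\le0$. A bounded concave function on $\mathbb R$ is constant. So the symmetric endomorphism $\Rm_{\dot\sigma}$ vanishes for every geodesic, and $M$ is flat. Then $\kappa$ is affine and bounded, hence constant, and $h$ is a Killing field. Its lift to the universal cover $\mathbb R^d$ is a bounded Killing field, and is therefore constant.
\end{proof}

For $h=0$ the Killing condition defines Gray's class $\mathcal A$ \cite{Gray2}, which contains Einstein manifolds and locally symmetric spaces.

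\subsection{The round sphere}

On the unit sphere of dimension $d\ge2$, with $h=0$,
\[
\Phi(v)=\frac{d-1}2\ln\frac{\sin|v|}{|v|}=-\frac{d-1}2\sum_{k\ge1}\frac{\zeta(2k)}{k\,\pi^{2k}}\,|v|^{2k}.
\]
We have $\big||v|^{2k}\big|_*^2=\Delta^k|v|^{2k}=\prod_{l=1}^k2l(2l+d-2)$. For $n=2k-1$, Theorem~\ref{th:orders} thus gives
\[
\lim_{\ve\to0}\ve^{-n/2}\|\bP-\bQ^{(n)}\|=\sqrt{\frac{2T}\pi}\;\frac{(d-1)\,\zeta(2k)}{2k\,\pi^{2k}}\;\prod_{l=1}^k\sqrt{2l(2l+d-2)} .
\]
The product is at least $\sqrt{(2k)!}$, so the limit is at least $\sqrt T\,(cn)^{n/2}$ for some $c>0$. The bound of Theorem~\ref{th:exp} is therefore sharp in $\ve$, $T$ and $n$, up to the value of $C$.

\section{Conclusions}

The Belopol'skaya-Daletskii step can be made accurate to any order, and exponentially accurate for analytic data, while remaining a single geodesic driven by a single Gaussian vector. One function, $\Phi$ in (\ref{Phi}), controls the error. Its quadratic term gives the error of the original step. Its term of degree $n+1$ gives the error that no potential of degree $n$ can avoid.

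The results have some limits. They concern lattice values, as they must in total variation, because the laws of a geodesic polygon and of the diffusion are mutually singular in continuous time. The exponential map is taken to be exact. The constants depend on the dimension, and the number of coefficients of $\varphi^{(n)}$ grows with $n$ and $d$, so we make no claim about practical cost. Finally, Theorem~\ref{th:lower} covers gradient perturbations. These include all consistent Gaussian increments, but we do not know whether nonlinear polynomial maps that are not gradients can do better at a given degree.

\end{document}
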